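\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\trop}{\operatorname{trop}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\bt}{\boxtimes}
\newcommand{\vp}{\varpi}
\newcommand{\ol}{\overline}

\begin{document}

\title{Quasi-compact group schemes over a Dedekind scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perrin showed in 1976 that a quasi-compact group scheme over a field is an inverse limit of algebraic groups. We prove this for flat, separated, quasi-compact group schemes over any Dedekind scheme, where it was known in the affine case. The main step is that the N\'eron mapping property holds, up to isogeny, for homomorphisms from such group schemes, with no smoothness or finite type hypothesis. We deduce an integral form of Chevalley's structure theorem, the representability of quotients by flat normal subgroups, and a criterion for good reduction.
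\end{abstract}

\maketitle

\section{Introduction}

We begin with our conventions. Throughout, $S$ is a connected regular noetherian scheme of dimension one, with function field $K$. We assume nothing about its characteristic or its residue fields, and it need not be excellent. Products are taken over $S$. When $S$ is the spectrum of a discrete valuation ring $R$, we write $\vp$ for a uniformizer and $k$ for the residue field.

An \emph{$S$-group} is a flat, separated, quasi-compact group scheme over $S$. It is \emph{algebraic} if it is of finite type. It is \emph{pro-algebraic} if it is the limit of a filtered inverse system of algebraic $S$-groups with affine, schematically dominant transition maps. A \emph{model} of a group scheme $B$ over $K$ is an $S$-group with generic fiber $B$. The N\'eron model of an abelian variety is a smooth and quasi-projective model \cite[1.4/3, 6.4/1]{BLR}.

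For a quasi-compact group scheme $G$ over a field, we use the following facts.
\begin{enumerate}
\item[(F1)] $G$ is a filtered inverse limit of group schemes $G_i$ of finite type, with $G\to G_i$ affine and faithfully flat.
\item[(F2)] A schematically dominant homomorphism from $G$ to a quasi-compact group scheme is faithfully flat.
\item[(F3)] The identity component $G^0$ is geometrically irreducible, and is the intersection of the preimages of the $G_i^0$. In characteristic zero, $G$ is reduced.
\item[(F4)] There is a faithfully flat homomorphism, with affine kernel, from $G$ onto a smooth proper group scheme.
\end{enumerate}
Here (F1) is Perrin's approximation theorem \cite{Pe}. It reduces the other statements to groups of finite type. In that case (F4) is a form of Chevalley's structure theorem \cite[Theorem 2 and Proposition 2.9.2]{Bri}. Our main results are the next two theorems.

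\begin{thm}\label{main1}
Every $S$-group is pro-algebraic.
\end{thm}

\begin{proof}
See Theorem~\ref{approximation}.
\end{proof}

\begin{thm}\label{main2}
Let $G$ be an $S$-group, let $A$ be an abelian variety over $K$ with N\'eron model $\N$, and let $\phi:G_K\to A$ be a homomorphism. For some integer $n\geq1$, the homomorphism $n\phi$ extends to a homomorphism $G\to\N$.
\end{thm}

\begin{proof}
See Theorem~\ref{neron}.
\end{proof}

An $S$-group need not be an extension of an abelian scheme by an affine group, as any N\'eron model with bad reduction shows. Theorem~\ref{main2} gives the following substitute.

\begin{cor}\label{chevalley}
Let $G$ be an $S$-group with connected generic fiber. There is an affine homomorphism from $G$ to the N\'eron model of an abelian variety that is faithfully flat over $K$. In particular, $G$ carries an $S$-ample invertible sheaf.
\end{cor}

\begin{proof}
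By (F4) there is a faithfully flat homomorphism $\phi$, with affine kernel, from $G_K$ onto an abelian variety. The same is true of $n\phi$ for all $n\geq1$. Some $n\phi$ extends by Theorem~\ref{main2}, and the extension is affine by Lemma~\ref{affine} below.
\end{proof}

\begin{remark}
The projections in Theorem~\ref{main1} cannot always be taken flat. The group $\Spec(R+tK[t])$ has generic fiber $\mathbb G_a$ and trivial special fiber, so it has no nontrivial faithfully flat algebraic quotient.

The integer $n$ in Theorem~\ref{main2} is also needed. Suppose that $R$ has mixed characteristic $(0,p)$ and contains a primitive $p$th root of unity, giving a map $\mathbb Z/p\to\mu_p$. Let $\N$ be an elliptic curve over $R$ containing $\mathbb Z/p$, and put $G=(\N\times\mu_p)/(\mathbb Z/p)$. Then $\N\to G$ is an isomorphism over $K$ but is not injective over $k$, so its generic inverse does not extend.
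\end{remark}

For affine groups, Theorem~\ref{main1} follows from Serre's theorem on the local finiteness of comodules \cite{Se}. Affine groups over Dedekind rings are studied in detail in \cite{WW}, \cite{DH} and \cite{DHS}. Non-affine groups of finite type were treated by Anantharaman \cite{An}. We know of no earlier result over a Dedekind base that covers groups which are neither affine nor of finite type. For smooth $G$, Theorem~\ref{main2} holds with $n=1$ by the definition of $\N$.

The difficulty in Theorem~\ref{main1} is to find even one algebraic $S$-group over which $G$ is affine. In \S\ref{relative} we show that one is enough. In \S\ref{neronsec} we prove Theorem~\ref{main2}, which provides one when $G_K$ is connected. The general case is treated in \S\ref{general}.

\section{Applications to quotients and good reduction}\label{applications}

We give two applications before turning to the proofs. Here and later we use two theorems of Anantharaman \cite[4.B, 4.C]{An}. First, a separated group algebraic space of finite type over $S$ is a scheme. Second, the quotient of an algebraic $S$-group by a flat closed normal subgroup is an algebraic $S$-group.

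\begin{thm}
Let $G$ be an $S$-group and $N\subset G$ a closed normal subgroup that is flat over $S$. Then the fpqc quotient $G/N$ is an $S$-group.
\end{thm}

\begin{proof}
Write $G=\varprojlim G_i$ as in Theorem~\ref{main1}. By (F2), each $G_K\to G_{i,K}$ is faithfully flat. Let $N_i\subset G_i$ be the schematic closure of the image of $N_K$, and put $H_i=G_i/N_i$. The kernel of $H_{j,K}\to H_{i,K}$ is a quotient of that of $G_{j,K}\to G_{i,K}$, so it is affine. Thus $Q=\varprojlim H_{i,K}$ is a scheme, affine over each $H_{i,K}$. The map $G_K\to Q$ has kernel $N_K$, and it is faithfully flat by (F2).

Lemma~\ref{factor}, applied to any one of the maps $G\to H_i$, gives a faithfully flat homomorphism $G\to G'$ onto a model of $Q$. Its kernel is closed and flat with generic fiber $N_K$, so it equals $N$. Hence $G'=G/N$.
\end{proof}

For proper models of finite presentation, the next theorem is due to Dhillon and Nasserden \cite[Corollary 8.2]{DN}.

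\begin{thm}\label{good}
Let $G$ be a universally closed $S$-group. Every abelian variety that is a quotient of $G_K$ has good reduction over $S$.
\end{thm}

\begin{proof}
Theorem~\ref{main2} gives a homomorphism $G\to\N$ that is surjective over $K$. Its image is closed and dense, so it is surjective. Hence $\N$ is proper.
\end{proof}

\begin{cor}
A flat, separated, universally closed group scheme over $\mathbb Z$ is an inverse limit of finite flat group schemes.
\end{cor}

\begin{proof}
Universally closed morphisms are quasi-compact, so we can write the group as $\varprojlim G_i$ by Theorem~\ref{main1}. The projections are closed and dominant, so each $G_i$ is proper. By Theorem~\ref{good}, applied to its closure in $G_i$, the identity component of $G_{i,\mathbb Q}$ has good reduction everywhere. It is therefore trivial, by Fontaine's theorem \cite{Fo}. So $G_i$ is finite.
\end{proof}

\section{Group schemes affine over an algebraic group}\label{relative}

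Let $Y$ be a flat, quasi-compact, quasi-separated $S$-scheme, let $Z$ be a separated $S$-scheme of finite type, and let $\phi:Y_K\to Z$ be a morphism. We use the following standard facts without comment. There is at most one extension of $\phi$ to $Y$, so identities between extensions can be checked over $K$. By \cite[\S8]{EGA}, $\phi$ extends over a dense open subset of $S$. If it extends over a local ring of $S$ or of $Y$, then it extends over a neighborhood of the corresponding point. Finally, by uniqueness and descent, the existence of an extension can be tested after a faithfully flat quasi-compact map $Y'\to Y$.

Let $f:G\to H$ be a homomorphism of $S$-groups and put $\A=f_*\O_G$. This sheaf and all its quasi-coherent subsheaves are torsion-free, hence flat, over $S$. By flat base change, the direct image of $\O_{G^n}$ on $H^n$ is $\A^{\bt n}$. For quasi-coherent subsheaves $V,W\subset\A$ we have $V\bt W\subset\A\bt\A$. Let $m_n:H^n\to H$ be the multiplication. The multiplication of $G$ gives maps
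\[
\Delta_n:m_n^*\A\to\A^{\bt n}.
\]
We abbreviate $\Delta_n(m_n^*V)$ to $\Delta_nV$, and omit the subscript when $n=2$.

For affine groups, the flatness assertion in the next lemma is proved in \cite{DH}.

\begin{lemma}\label{factor}
Suppose that $f_K$ is a composite of homomorphisms $G_K\to Q\to H_K$, the first faithfully flat and the second affine. Then this factorization extends to $G\to G'\to H$, where $G'$ is a model of $Q$, the first map is faithfully flat, and the second is affine.
\end{lemma}

\begin{proof}
Let $\D\subset\A$ consist of the sections that over $K$ are pulled back from $Q$. The quotient $\A/\D$ is $S$-flat, hence so is $(\A\bt\A)/(\D\bt\D)$. The inclusion $\Delta\D\subset\D\bt\D$ holds over $K$, so it holds over $S$. Also $\D$ is stable under inversion. Thus $G'=\Spec_H\D$ is a model of $Q$.

To see that $u:G\to G'$ is faithfully flat, we may take $S=\Spec R$ local. The maps $\D/\vp\to\A/\vp\to f_*(\O_G/\vp)$ are injective. So $u_k$ is schematically dominant, and hence faithfully flat by (F2). By hypothesis $u_K$ is faithfully flat.

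It remains to recall that a map $D\to D'$ of flat $R$-algebras is flat if it is flat on both fibers. Indeed, $\operatorname{Tor}^D_{>0}(D',M)$ vanishes if $\vp$ acts invertibly on $M$, and also if $\vp M=0$. It therefore vanishes for every $\vp$-power torsion module. It then vanishes for all $M$, since $M\to M_K$ has torsion kernel and cokernel.
\end{proof}

When $H$ is trivial and $G$ is algebraic, the following is \cite[2.3.1]{An}.

\begin{lemma}\label{affine}
If the kernel of $f_K$ is affine, then $f$ is affine.
\end{lemma}

\begin{proof}
By (F2), $G_K$ is a torsor under this kernel over its schematic image, so $f_K$ is affine. Apply Lemma~\ref{factor} with $Q=G_K$. The kernel of $G\to G'$ is flat and separated with trivial generic fiber, so it is trivial. A faithfully flat quasi-compact monomorphism is an isomorphism, so $G=G'$.
\end{proof}

The next lemma is a relative form of Serre's argument \cite[\S1.5]{Se}; see \cite[Lemma 3.1]{Bro} for that argument over a Dedekind scheme.

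\begin{lemma}\label{stable}
Suppose that $H$ is algebraic. Every coherent $W\subset\A$ lies in a coherent $V\subset\A$ such that $\Delta V\subset\A\bt V$ and $\Delta V\subset V\bt\A$.
\end{lemma}

\begin{proof}
Since $\A$ is the directed union of its coherent subsheaves, there is a coherent $W'\subset\A$ with $\Delta_3W\subset\A\bt W'\bt\A$. Let $V$ be the kernel of the map
\[
\A\to m_{3*}\bigl(\A\bt(\A/W')\bt\A\bigr)
\]
induced by $\Delta_3$. It is quasi-coherent and contains $W$. Pulling back along $g\mapsto(e,g,e)$ shows that $V\subset W'$, so $V$ is coherent.

By flatness, $\A\bt V\bt\A$ is the kernel of
\[
\A^{\bt3}\to(1\times m_3\times1)_*\bigl(\A^{\bt2}\bt(\A/W')\bt\A^{\bt2}\bigr).
\]
For a section $v$ of $V$, this map sends $\Delta_3v$ to the class of $\Delta_5v$. That class is zero, because $\Delta_5=(\Delta\bt1\bt\Delta)\Delta_3$. So $\Delta_3V\subset\A\bt V\bt\A$. Setting the last or the first variable equal to $e$ gives the two inclusions.
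\end{proof}

The sheaf $V$ need not be locally free on $H$, and $\A/V$ need not be $S$-flat. We can still form its matrix coefficients after completing the base.

\begin{lemma}\label{coefficients}
Suppose that $H$ is algebraic. Every coherent subsheaf of $\A$ lies in a coherent $M\subset\A$ with $\Delta M\subset M\bt M$.
\end{lemma}

\begin{proof}
Start with $V$ as in Lemma~\ref{stable}. Over the field $K$, the two inclusions give $\Delta V_K\subset V_K\bt V_K$. Since $V$ is coherent, $\Delta V\subset V\bt V$ away from finitely many closed points $s\in S$. We will enlarge $V$ over these points without changing $V_K$. The torsion of $\A/V$ at $s$ is unchanged by completion, and the desired inclusion can be checked after completion. So we may assume that $S=\Spec R$ with $R$ a complete discrete valuation ring.

For an affine open $U\subset H$ and an $R$-linear map $\lambda:V(U)\to R$, consider
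\[
\mathrm{pr}_{1*}\bigl(m^*V|_{H\times U}\bigr)\xrightarrow{\ \Delta\ }\A\otimes_RV(U)\xrightarrow{1\otimes\lambda}\A.
\]
Let $M$ be the sum of the images of all these maps. Taking for $U$ a neighborhood of the unit section and for $\lambda$ evaluation at the unit of $G$, we see that $V\subset M$. There is a coherent $W$ with $\Delta V\subset W\bt V$. Then $M\subset W$, so $M$ is coherent. In the same way $M_K=V_K$.

We claim that $\Delta V\subset M\bt V$. The $R$-module $V(U)$ is torsion-free and countably generated. As $R$ is complete, such a module is a direct sum $F\oplus D$ of a free module and a $K$-vector space \cite[Theorem 12]{Kap}. Take a section of $\Delta V$ over $U'\times U$, with $U'$ affine. Its component in $\A(U')\otimes F$ lies in $M(U')\otimes F$, as we see by taking for $\lambda$ the coordinates on $F$. Its other component lies in $V(U')_K\otimes_KD=V(U')\otimes_RD$. This proves the claim.

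It follows that $\Delta_3V=(1\bt\Delta)\Delta V\subset M\bt M\bt V$. But also $\Delta_3=(\Delta\bt1)\Delta$. Applying $\lambda$ in the last factor gives $\Delta M\subset M\bt M$.
\end{proof}

\begin{thm}\label{criterion}
For an $S$-group $G$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is a homomorphism $f$ from $G$ to a separated group scheme $H$ of finite type over $S$ such that $\ker f_K$ is affine.
\item $G$ is pro-algebraic.
\item Every faithfully flat homomorphism $G_K\to B$, with $B$ of finite type, extends to a homomorphism from $G$ to an algebraic model of $B$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Replacing $H$ by the schematic closure of $H_K$, we may suppose that $H$ is flat. By Lemma~\ref{affine}, $G=\Spec_H\A$. Consider the quasi-coherent $\O_H$-subalgebras $\B\subset\A$ of finite type that are stable under inversion and satisfy $\Delta\B\subset\B\bt\B$. They form a directed system. If $M$ is as in Lemma~\ref{coefficients}, then $M$ and its image under inversion generate such an algebra. So their union is $\A$. Each $\Spec_H\B$ is an algebraic $S$-group, the group axioms following from the inclusions $\B^{\bt n}\subset\A^{\bt n}$. This proves (ii).

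Assume (ii), with $G=\varprojlim G_i$. A homomorphism as in (iii) factors through a faithfully flat homomorphism $G_{i,K}\to B$. The quotient of $G_i$ by the closure of its kernel is the required model. Finally, (iii) implies (i) by (F1).
\end{proof}

\section{Homomorphisms to N\'eron models}\label{neronsec}

Until Theorem~\ref{neron}, the base is a discrete valuation ring $R$. We fix an $R$-group $G$, an abelian variety $A$ over $K$ with N\'eron model $\N$, and a homomorphism $\phi:G_K\to A$. Let $\eta$ be the generic point of $G_k^0$, and put $O=\O_{G,\eta}$. By (F1), the ring $O/\vp O$ is a filtered colimit of artinian local rings. So the maximal ideal of $O$ is its only prime containing $\vp$.

The first lemma is Weil's translation argument.

\begin{lemma}\label{translate}
If $\phi$ extends over $\Spec O$, then a positive multiple of $\phi$ extends over $G$.
\end{lemma}

\begin{proof}
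Let $U$ be a quasi-compact open set, containing $G_K$ and $\eta$, over which $\phi$ extends. The map $U\times U\to G$ given by $(u,v)\mapsto uv^{-1}$ is flat. Its image $W$ contains $G_K$. Also $W_k$ is open in $G_k$, because a scheme over a field is universally open. So $W$ is open. The morphism $\phi(u)-\phi(v)$ shows, by descent, that $\phi$ extends over $W$.

As $G_k^0$ is geometrically irreducible, it lies in $W$. By (F3) and quasi-compactness, $W$ contains the kernel of a map from $G_k$ to a finite \'etale group. If that group has order $n$, the $n$th power map of $G$ takes values in $W$. Then $g\mapsto\phi(g^n)$ extends $n\phi$.
\end{proof}

\begin{lemma}\label{charzero}
If $k$ has characteristic zero, then $\phi$ extends over $\Spec O$.
\end{lemma}

\begin{proof}
By (F3), $O/\vp O$ is a field. Put $\mathfrak p=\bigcap\vp^nO$. Then $\vp\mathfrak p=\mathfrak p$, and every element outside $\mathfrak p$ is a unit times a power of $\vp$. So $R'=O/\mathfrak p$ is a discrete valuation ring with uniformizer $\vp$, the ring $O_K$ is local with maximal ideal $\mathfrak p$, and $O$ is the preimage of $R'$ in $O_K$.

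The residue extension of $R'/R$ is separable, so $\N_{R'}$ is again a N\'eron model \cite[7.2/1]{BLR}. Hence the point of $A(O_K/\mathfrak p)$ given by $\phi$ comes from an $R'$-point of some affine open $W\subset\N$. Then $\phi$ maps $\Spec O_K$ into $W$, and the functions on $W$ pull back to elements of $O$.
\end{proof}

In the next five lemmas, $k$ has characteristic $p>0$. We use Drinfeld's observation (see \cite[\S1.1]{Katz}) that, for a group scheme over a ring in which $p$ is nilpotent, the kernel of reduction modulo a nilpotent ideal is killed by a power of $p$. Indeed, this kernel has a finite filtration whose graded pieces embed in modules over the ring.

\begin{lemma}\label{pinch}
Let $Y'\to Y$ be a finite morphism of flat, quasi-compact, separated $R$-schemes that is an isomorphism over $K$, and let $a:Y'\to\N$ be a morphism. Suppose that any two geometric points of $Y'_k$ with the same image in $Y$ have the same image in $\N$. Then $p^ja$ factors through $Y$ for some $j$.
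\end{lemma}

\begin{proof}
Replace $Y'$ by its schematic image in $Y\times\N$. This image is proper and universally injective over $Y$, with dense image. So $Y'\to Y$ is now a finite universal homeomorphism. We may assume that it is given by rings $D\subset D'$. Choose $N\geq1$ with $\vp^ND'\subset D$, and let $\ol D$ be the image of $D$ in $D'/\vp D'$.

By \cite[Tag 0CNF]{Stacks} and finiteness, there is an $r$ such that $\ol D$ contains all $p^r$th powers in $D'/\vp D'$. Multiplication by $p^r$ on $\N_k$ factors through the $r$th relative Frobenius \cite[VII$_{\rm A}$, 4.3]{SGA3}. Hence $p^ra$ modulo $\vp$ comes from a point of $\N(\ol D)$. By smoothness, this point lifts to $b\in\N(D/\vp^ND')$.

The point $p^ra-b$ of $\N(D'/\vp^ND')$ vanishes modulo $\vp$, so it is killed by a power of $p$. Thus, for some $j$, the reduction of $p^ja$ modulo $\vp^N$ comes from $D/\vp^ND'$. The ring $D$ is the preimage of $D/\vp^ND'$ in $D'$, the same holds after localization, and $Y'\to Y$ is a homeomorphism. So $p^ja$ factors through $Y$.
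\end{proof}

We will apply this to the closure of the graph of $\phi$ over $\Spec O$. If $G$ is algebraic, the closure of such a graph in a proper scheme is finite over $\Spec O$ for reasons of dimension. In general this fails. For example, let $R$ have characteristic $p$ and take $G=\Spec R[\vp t,\vp t^p,\vp t^{p^2},\dots]$, a model of $\mathbb G_a$. Then $G_k$ is a single point, and the closure of the graph of $t:G_K\to\mathbb P^1$ has a one-dimensional special fiber. We rule out this behavior for semistable abelian varieties by using valuations.

In Lemmas \ref{fields}--\ref{charp}, we assume that $R$ is complete. A \emph{test field} is an algebraically closed field $C\supset K$ that is complete for a real absolute value extending that of $K$. We write $O_C$ for its valuation ring and $k_C$ for its residue field. The \emph{center} of an $O_C$-point of a scheme is the image of the closed point.

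\begin{lemma}\label{fields}
\begin{enumerate}[(i)]
\item If $Y$ is a flat $R$-scheme, every generic point of $Y_k$ is the center of an $O_C$-point for some test field $C$.
\item Let $C_1,C_2$ be test fields, and let $F\supset k$ be an algebraically closed field with given $k$-embeddings in $k_{C_1}$ and $k_{C_2}$. There are isometric $K$-embeddings of $C_1,C_2$ in a test field $C$ such that the two embeddings of $F$ in $k_C$ agree, and $k_{C_1},k_{C_2}$ are linearly disjoint over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By flatness, the local ring of $Y$ at the given point has a prime not containing $\vp$. Choose a valuation ring $V$ dominating the quotient by this prime. Localize $V$ at the radical of $\vp V$ and divide by the intersection of the powers of $\vp$. The result is a valuation ring of rank one. Its center lies in $Y_k$ and specializes to the given point, so it is that point. Now complete and pass to a completed algebraic closure.

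(ii) Choose a transcendence basis $(t_i)$ of $F/k$. Let $L$ be the completion of $K((t_i)_i)$, the rational function field in the $t_i$, for the Gauss norm. Let $C_0$ be a completed algebraic closure of $L$, and identify its residue field with $F$. Lifting the $t_i$ gives isometric embeddings $C_0\to C_1,C_2$. Every automorphism of $F$ over the residue field of $L$ lifts to $C_0$, so we can arrange that these induce the given embeddings of $F$. The ring $O_{C_1}\otimes_{O_{C_0}}O_{C_2}$ is $R$-flat, and its reduced special fiber is the domain $k_{C_1}\otimes_Fk_{C_2}$. Apply (i) to its spectrum.
\end{proof}

We refer to (ii) as \emph{amalgamating over $F$}. Call a point of $A(C)$ \emph{small} if it lies in the kernel of $\N(O_C)\to\N(k_C)$.

\begin{lemma}\label{small}
There is a faithfully flat homomorphism $q:G_k\to\ol G$, with $\ol G$ of finite type over $k$, with the following property. If $C$ is a test field and $g\in G(O_C)$ has trivial image in $\ol G(k_C)$, then $p^j\phi(g)$ is small for some $j$.
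\end{lemma}

\begin{proof}
Say that a homomorphism $\psi:G_K\to A$ has \emph{level $N$} if there are an affine open neighborhood $U$ of the unit section, and finitely many elements $a_i$ of the augmentation ideal $I\subset\O(U)$, such that $\psi(g)$ is small whenever $g\in U(O_C)$ and $\vp^N$ divides every $a_i(g)$.

First, $\phi$ has some level. Choose an affine open $W\subset\N$ containing the unit section, and generators $t_i$ of $\O(W)$ vanishing on that section. Fix $U$. There is an $h\in1+I_K$ such that $\phi$ maps the locus $h\neq0$ in $U_K$ into $W$. We have $\phi^*t_i=b_i/h^r$ with $b_i\in I_K$. For large $N$, the elements $\vp^{N-1}(h-1)$ and $\vp^{N-1}b_i$ lie in $I$, and they show that $\phi$ has level $N$.

Next, if $\psi$ has level $N\geq2$, then $p\psi$ has level $N-1$. Indeed, the $p$th power map $[p]$ of $G$ acts on $I/I^2$ as multiplication by $p$. So on a smaller affine neighborhood of the unit section we can write
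\[
[p]^*a_i=pa_i+\sum_l b_{il}b'_{il},
\]
with $b_{il},b'_{il}$ in the augmentation ideal. If $\vp^{N-1}$ divides the values at $g$ of all the $a_i,b_{il},b'_{il}$, then $\vp^N$ divides $a_i(g^p)$. So $p\psi(g)=\psi(g^p)$ is small.

Thus some $p^r\phi$ has level one, say with data $U$ and $a_i$. By (F1), we can choose $q$ and an open neighborhood $\ol U$ of the unit of $\ol G$ such that $q^{-1}(\ol U)\subset U_k$, and such that on $q^{-1}(\ol U)$ the $a_i$ are pulled back from $\ol U$. Let $g$ be as in the statement. Its image in $\ol G(O_C/\vp)$ is trivial modulo the nilradical. Since $\ol G$ is of finite type, it is trivial modulo a nilpotent ideal, so it is killed by some $p^l$. Then $g^{p^l}\in U(O_C)$ and $\vp$ divides every $a_i(g^{p^l})$. Hence $p^{r+l}\phi(g)$ is small.
\end{proof}

In the next two lemmas, assume also that $A$ has split semistable reduction. Raynaud's uniformization then gives a compact real torus $\Sigma$ and a continuous map $\trop:A^{\rm an}\to\Sigma$ on the Berkovich space of $A$. For every test field $C$, it induces a homomorphism $A(C)\to\Sigma$ with kernel $\N^0(O_C)$; see \cite[\S1]{BL} and \cite[\S6.5]{Be}.

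\begin{lemma}\label{bounded}
There is an $n\geq1$ such that $n\phi(G(O_C))\subset\N^0(O_C)$ for every test field $C$.
\end{lemma}

\begin{proof}
Put $\tau=\trop\circ\phi$, and let $T\subset\Sigma$ be the set of all $\tau(g)$, for all $C$ and all $g\in G(O_C)$. Any two test fields embed in a third, so $T$ is a subgroup. For an affine open $U\subset G$, consider the multiplicative seminorms on $\O(U)$ that are bounded by $1$ and extend the absolute value of $R$. By Tychonoff's theorem they form a compact space, which maps continuously to $A^{\rm an}$. As $G$ is quasi-compact, $T$ is compact. A closed torsion subgroup of $\Sigma$ is finite, so it suffices to prove that $T$ is torsion.

Take $q$ as in Lemma~\ref{small}. Suppose that the centers of $g_1\in G(O_{C_1})$ and $g_2\in G(O_{C_2})$ map to the same point $\xi$ of $\ol G$. Amalgamate over an algebraic closure of $k(\xi)$. Then $g_1^{-1}g_2$ has trivial image in $\ol G(k_C)$. By Lemma~\ref{small},
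\begin{equation}\label{torsion}
\tau(g_1)-\tau(g_2)\ \text{is torsion.}
\end{equation}

Now let $g\in G(O_{C_1})$ be arbitrary. To prove that $\tau(g)$ is torsion, we may replace $g$ by a power and assume that its image lies in $\ol G{}^0(k_{C_1})$. Choose $\gamma\in G(O_{C_2})$ with center $\eta$, and amalgamate over $\ol k$. Since $q$ is flat, $q(\eta)$ is the generic point of $\ol G{}^0$. By linear disjointness, the image of $\gamma$ is a generic point of $\ol G{}^0$ even over $k_{C_1}$. The same is then true of its translate by $g$. So \eqref{torsion} applies to $g\gamma$ and $\gamma$, and $\tau(g)=\tau(g\gamma)-\tau(\gamma)$ is torsion.
\end{proof}

\begin{lemma}\label{charp}
A positive multiple of $\phi$ extends over $\Spec O$.
\end{lemma}

\begin{proof}
By Lemma~\ref{bounded} we may assume that $\phi(G(O_C))\subset\N(O_C)$ for all $C$. Embed $\N$ as a dense open subscheme of a flat projective $R$-scheme $X$ with $X_K=A$. Let $\Gamma\subset X_O$ be the schematic closure of the graph of $\phi:\Spec O_K\to A$. It is flat over $R$ and proper over $O$, and $\Gamma_K=\Spec O_K$. Put $F=k(\eta)$. The space underlying $\Gamma_k$ is that of the closed fiber $\Gamma_F\subset X_F$.

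Let $x$ be a generic point of $\Gamma_F$. By Lemma~\ref{fields}(i), it is the center of a point $(g,\phi(g))$ with $g\in G(O_C)$. So $x\in\N_F$. Let $\ol x\in\N(k_C)$ be the reduction of $\phi(g)$, and let $\ol F$ be the algebraic closure of $F$ in $k_C$. Amalgamate two copies of $C$ over $\ol F$. The two copies of $g$ then have the same reduction. By Lemma~\ref{small}, the two copies of $p^j\ol x$ are equal for some $j$. By linear disjointness, $p^j\ol x\in\N(\ol F)$. Multiplication by $p^j$ is quasi-finite on $\N_k$, because $\N_k^0$ is semi-abelian. So $\ol x\in\N(\ol F)$, and $x$ is a closed point of $X_F$.

Thus $\Gamma_F$ is finite and lies in $\N_F$. Since $\Gamma$ is proper over the local ring $O$, an open subset containing $\Gamma_F$ is all of $\Gamma$. Hence $\Gamma$ lies in $\N_O$, and it is quasi-finite, so finite, over $O$.

Every point of $\Gamma_F$ is now a generic point. So each element of $\Gamma_F(\ol F)$ is the reduction of some $(g,\phi(g))$, for a suitable embedding of $\ol F$ in the residue field. Amalgamating over $\ol F$ and using Lemma~\ref{small} again, we see that any two of these finitely many elements differ in $\N(\ol F)$ by $p$-power torsion. Lemma~\ref{pinch} therefore applies to $\Gamma\to\Spec O$ and a $p$-power multiple of the projection $\Gamma\to\N$.
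\end{proof}

\begin{thm}\label{neron}
Let $S$ be arbitrary, let $G$ be an $S$-group, and let $\phi:G_K\to A$ be a homomorphism to an abelian variety. A positive multiple of $\phi$ extends to a homomorphism from $G$ to the N\'eron model $\N$ of $A$.
\end{thm}

\begin{proof}
Since $\phi$ extends away from finitely many points of $S$, we may assume that $S=\Spec R$ is local. N\'eron models commute with completion \cite[7.2/2]{BLR}, so we may assume that $R$ is complete.

Choose a finite separable extension $K'/K$, with valuation ring $R'$, over which $A$ has split semistable reduction. Let $\N'$ be the N\'eron model of $A_{K'}$. By Lemmas \ref{translate}, \ref{charzero} and \ref{charp}, some $n\phi$ extends to $G_{R'}\to\N'$. This gives a map $G\to\Res_{R'/R}\N'$. Its target is smooth, so the trace $\Res_{K'/K}A_{K'}\to A$ extends to $\Res_{R'/R}\N'\to\N$. The composite extends $n[K':K]\phi$.
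\end{proof}

\section{Disconnected generic fibers}\label{general}

If $G_K$ is disconnected, the abelian quotient of its identity component need not be a quotient of $G_K$. Moreover, the closures of different components can meet in the special fiber. We handle both points by mapping $G$ to a wreath product, as in the Kaloujnine--Krasner embedding of an extension of abstract groups.

\begin{lemma}\label{cochain}
Let $R$ be a henselian discrete valuation ring and $G$ an $R$-group. Let $\phi:G_K\to B$ be a faithfully flat homomorphism onto a smooth proper group, each of whose components has a $K$-point. Suppose that $G_K\to\pi_0(B)$ extends to a faithfully flat homomorphism $\rho:G\to P$, where $P$ is a finite model of $\pi_0(B)$. Put $G^\circ=\ker\rho$, and let $\N$ be the N\'eron model of $A=B^0$. Then there are an integer $n\geq1$ and a morphism of schemes $c:G\to\N$ such that, over $K$,
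\begin{equation}\label{weight}
c(hg)=n\phi(h)+c(g)\qquad(h\in G^\circ,\ g\in G).
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma\in P(R)=P(K)$, put $G_\sigma=\rho^{-1}(\sigma)$. This is a $G^\circ$-torsor over $R$. Choose a $K$-point $b_\sigma$ in the corresponding component of $B$. The formula $c(g)=\phi(g)b_\sigma^{-1}$ on $G_{\sigma,K}$ defines $c:G_K\to A$ satisfying \eqref{weight} with $n=1$. We are free to multiply $c$ and $n$ by a positive integer, and to add a constant to $c$ on each $G_{\sigma,K}$. By Theorem~\ref{neron}, we may assume that $n\phi$ extends to $G^\circ\to\N$. Then $c(g)-c(g')=n\phi(gg'^{-1})$ extends over $G_\sigma\times G_\sigma$.

We first arrange that $c$ extends over each $G_\sigma$. Choose an affine open $Y\subset G_\sigma$ that meets the special fiber. For a large enough finitely generated subalgebra of $\O(Y)$, with spectrum $Y_0$, the map $c|_{Y_K}$ descends to $c_0:Y_{0,K}\to A$, and $c(g)-c_0(y)$ extends to
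\[
\delta:G_\sigma\times Y_0\to\N.
\]
The scheme $Y_0$ is faithfully flat and of finite type over the henselian ring $R$. So it receives a map from a finite flat $R$-scheme $Z$ of some degree $d\geq1$ \cite[17.16.2, 18.5.11]{EGA}. Pull $\delta$ back to $G_\sigma\times Z$ and take its trace to $G_\sigma$ \cite[XVII, 6.3.13]{SGA4}. The result extends $dc$ minus a constant. After taking a common multiple of the degrees $d$, we may thus assume that $c$ extends to maps $c_\sigma:G_\sigma\to\N$.

If $k$ has characteristic zero, then $P$ is \'etale and $G=\coprod G_\sigma$, so we are done. Let $k$ have characteristic $p$. If $\sigma$ and $\sigma'$ have the same reduction in $P(k)$, then $G_{\sigma,k}=G_{\sigma',k}$. On this $G_k^\circ$-torsor, $c_\sigma-c_{\sigma'}$ is invariant by \eqref{weight}, so it is a constant in $\N(k)$. The map $\N(R)\to\N(k)$ is surjective. Comparing with one chosen $\sigma$ in each fiber of $P(R)\to P(k)$, we can therefore add constants so that all these differences vanish.

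The map $\coprod G_\sigma\to G$ is finite, and it is an isomorphism over $K$. By Lemma~\ref{pinch}, some $p^jc$ extends over $G$.
\end{proof}

\begin{lemma}\label{henselian}
Over a henselian discrete valuation ring $R$, every $R$-group $G$ is pro-algebraic.
\end{lemma}

\begin{proof}
Choose $\phi:G_K\to B$ as in (F4). Lemma~\ref{factor}, with $H$ trivial, gives a faithfully flat homomorphism $\rho:G\to P=\Spec D$ onto an affine model of $\pi_0(B)$.

We first reduce to the case that $P$ is finite. The integral closure $\widetilde R$ of $R$ in the \'etale algebra $D_K$ is finite over $R$, and it is a product of discrete valuation rings. So $D\widetilde R=R_1\times L$, with $R_1$ finite over $R$ and $L$ a $K$-algebra. For large $N$ we have $\vp^N\widetilde R\subset D$, hence $\vp^ND\widetilde R\subset D$, and hence $0\times L\subset D$. Thus $P$ is the disjoint union of a finite flat subgroup $P'$ and a $K$-scheme.

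Let $G'\subset G$ and $B'\subset B$ be the preimages of $P'$ and $P'_K$. If $G'$ is pro-algebraic, then by Theorem~\ref{criterion} the map $G'_K\to B'$ extends to an algebraic model $H'$ of $B'$. The disjoint union of $H'$ and $B\smallsetminus B'$ is an algebraic model of $B$ to which $\phi$ extends. So $G$ is pro-algebraic. We may therefore assume that $P$ is finite.

We will find a homomorphism from $G$ to a quasi-projective $R$-group scheme whose kernel over $K$ is affine. This suffices by Theorem~\ref{criterion}. By Weil restriction \cite[7.6]{BLR}, we may do so after a finite separable extension of $K$. So we may assume that Lemma~\ref{cochain} applies, and we take $c$ and $n$ as there.

Let $H=\Res_{P/R}(\N_P)\rtimes P$. Its points are pairs $(F,y)$, with $F$ a morphism from $P$ to $\N$, and its multiplication is
\[
(F,y)(F',y')=\bigl(x\mapsto F(x)+F'(xy),\ yy'\bigr).
\]
It is quasi-projective over $R$. By \eqref{weight}, the morphism $(x,g)\mapsto c(xg)-c(x)$ on $G\times G$ is unchanged when $x$ is multiplied on the left by $G^\circ$. So it descends to a morphism $(x,g)\mapsto F_g(x)$ on $P\times G$. We have
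\[
F_{gg'}(x)=F_g(x)+F_{g'}(x\rho(g)),
\]
so $g\mapsto(F_g,\rho(g))$ is a homomorphism $G\to H$. For $g\in G^\circ_K$ we have $F_g(e)=n\phi(g)$. Hence the kernel over $K$ is a closed subgroup of $\phi^{-1}(A[n])$, which is affine.
\end{proof}

\begin{thm}\label{approximation}
For arbitrary $S$, every $S$-group $G$ is pro-algebraic.
\end{thm}

\begin{proof}
By (F1), choose a faithfully flat homomorphism $\phi:G_K\to B$ with affine kernel and with $B$ of finite type. Over a dense open $U\subset S$, the group $B$ has an algebraic model $H_U$ to which $\phi$ extends.

Let $s\in S\smallsetminus U$. By Lemma~\ref{henselian} and Theorem~\ref{criterion}, there is such a model over the henselization of $\O_{S,s}$. This model, and the map to it from $G$, descend to an \'etale neighborhood $(S',s')$ of $s$ with $k(s')=k(s)$. After shrinking $S'$, we may assume that $S'\smallsetminus\{s'\}$ maps to $U$ and that the two models agree over it.

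By Nisnevich descent, the two models glue to a group algebraic space over $U\cup\{s\}$ that is flat, separated and of finite type. It is a scheme by Anantharaman's theorem, recalled in \S\ref{applications}, and $\phi$ extends to it. After finitely many such steps, $\phi$ extends to an algebraic model of $B$ over $S$. Theorem~\ref{criterion} now shows that $G$ is pro-algebraic.
\end{proof}

\end{document}
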